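\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Sp{\mathbb S}
\def\g{\mathfrak g}
\def\CO{\mathcal O}
\def\CD{\mathcal D}
\def\CX{\mathcal X}
\def\CB{\mathcal B}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Optimal decay of the metric for quadratic wave equations]{Quadratic wave equations on asymptotically Euclidean manifolds: the optimal decay of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study small solutions of quadratic semilinear wave equations on $(\R^d,\g)$, $d\ge3$, where $\g$ is non-trapping and tends to the Euclidean metric at an arbitrary rate $\eta(|x|)$. For $d\ge4$ we prove global existence with no condition on $\eta$. For $d=3$ and data of size $\delta$, the lifespan exceeds every power of $1/\delta$, and it is at least $e^{c/\delta}$ if $\int^\infty\eta(r)\,dr/r<\infty$. In particular, all long range perturbations are allowed, without any symmetry. We show that this Dini condition is optimal, and that for systems the non-trapping assumption cannot be removed.
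\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We determine how slowly a non-trapping metric on $\R^d$ may approach the Euclidean one if small solutions of quadratic wave equations are to live as long as in Minkowski space. There, data of size $\delta\ll1$ give global solutions if $d\ge4$ \cite{Kl}. If $d=3$, the lifespan is at least $e^{c/\delta}$ \cite{JK}, and blow-up does occur \cite{Jo}. Keel, Smith and Sogge \cite{KSS} derived the three-dimensional lower bound from a weighted space-time $L^2$ estimate, using only translations and rotations.

Bony and H\"afner \cite{BH} carried this scheme over to non-trapping perturbations of size $\<x\>^{-\rho}$. They obtained the lifespan $\delta^{-n}$, for every $n$, when $\rho\ge1$, and global existence when $d\ge4$ and $\rho>1$. Sogge and Wang \cite{SW} reached $e^{c/\delta}$ for $d=3$ and $\rho>1$, and left open what the natural assumption on $\rho$ is. The best result we know of is due to Wang \cite{Wa}, who allows a \emph{spherically symmetric} long range term in addition to a perturbation with $\rho>1$. In contrast, the basic local energy estimate holds for all $\rho>0$ \cite{BH,SW}, and even under a dyadic summability condition \cite{MST}. The restriction comes from the rotations: their commutators with the Laplacian contain a term $r^{-\rho}\partial_r^2$, which is not integrable along light rays if $\rho\le1$.

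We remove this term by choosing the radial coordinate to be an exact solution of the eikonal equation. We then measure angular regularity by the Laplacian of its level sets, and give different weights to incoming and outgoing waves. The remaining errors are absorbed by the derivatives of these weights, however slowly the metric converges. Rotations adapted to an eikonal function are familiar in general relativity \cite{CK,Ke}, and our multiplier is a variant of the $r^p$ multiplier of Dafermos and Rodnianski \cite{DR}. Related eikonal functions were constructed in \cite{CS,Bo}.

Let $\g=\sum g_{ij}\,dx^idx^j$ be a smooth Riemannian metric on $\R^d$, $d\ge3$. We assume that, for some non-increasing $\eta:[0,\infty)\to(0,1]$ with $\eta(r)\to0$ as $r\to\infty$,
\begin{equation}\tag{H1}\label{H1}
\partial_x^\alpha(g_{ij}-\delta_{ij})=\CO\big(\eta(|x|)\<x\>^{-|\alpha|}\big)\quad\text{for all }\alpha\in\N^d,
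\end{equation}
and that
\begin{equation}\tag{H2}\label{H2}
\text{every geodesic of $\g$ leaves every compact set in both time directions.}
\end{equation}
By a diagonal argument, \eqref{H1} says only that $\<x\>^{|\alpha|}\partial^\alpha(g_{ij}-\delta_{ij})\to0$ for each $\alpha$. Put
\[
\Lambda(r)=\exp\int_0^r\frac{\eta(s)}{1+s}\,ds .
\]
Then $\Lambda(r)=\CO(\<r\>^\varepsilon)$ for all $\varepsilon>0$, and $\Lambda$ is bounded exactly when the Dini condition
\begin{equation}\tag{D}\label{D}
\int_1^\infty\eta(r)\,\frac{dr}r<\infty
\end{equation}
holds. This is the case for $\eta=\<r\>^{-\rho}$ with any $\rho>0$.

Proposition \ref{eik} provides a change of variables which preserves \eqref{H1}, alters $\Lambda$ by at most a bounded factor, and after which $r=|x|$ satisfies
\begin{equation}\label{adapted}
|\nabla r|_\g=1\quad\text{outside a compact set.}
\end{equation}
We call such coordinates \emph{adapted}, and we work in them. Let $\Omega_{ij}=x_i\partial_j-x_j\partial_i$, $Y=\{\partial_x,\Omega\}$ and
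\[
|v|_m=\sum_{|\alpha|\le m}|Y^\alpha v|,\qquad u'=(\partial_tu,\partial_xu,\<x\>^{-1}u),\qquad P=-\Delta_\g,\qquad \Box_\g=\partial_t^2+P .
\]
For $u$ with values in $\R^\ell$, consider
\begin{equation}\label{NLW}
\Box_\g u=Q(x,u'),\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\in C_0^\infty(\R^d),
\end{equation}
where the components of $Q$ are quadratic forms in $u'$ whose coefficients $q$ satisfy $\partial^\alpha q=\CO(\<x\>^{-|\alpha|})$. This class is invariant under the change of variables. It contains the equation of \cite{BH}, once the unitary conjugation made there is undone. Let $T_*$ be the lifespan of the smooth solution.

\begin{theorem}\label{main}
Assume \eqref{H1} and \eqref{H2}, and let $m=\lfloor d/2\rfloor+1$. There are $K,c>0$ such that, if
\begin{equation}\label{small}
\big\|\Lambda(|x|)^K\,|u'(0)|_m\big\|_{L^2}\le\delta,
\end{equation}
then either $T_*=\infty$ or
\begin{equation}\label{life}
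\delta\int_0^{1+T_*}\Lambda(s)^{3K}(1+s)^{-\frac{d-1}2}\,ds\ge c .
\end{equation}
In particular, for $\delta$ small enough:

$i)$ If $d\ge4$, the solution is global.

$ii)$ If $d=3$ and \eqref{D} holds, then $T_*\ge e^{c'/\delta}$ for some $c'>0$.

$iii)$ If $d=3$, then for every $n$ we have $T_*\ge\delta^{-n}$ as soon as $\delta\le\delta_n$.
\end{theorem}

\begin{remark}\label{norm}\rm
Under \eqref{D} the weight in \eqref{small} can be dropped. For data supported in a fixed ball, \eqref{small} is just smallness in $H^{m+1}\times H^m$. For general data, it follows from the smallness of $\sum_{|\alpha|\le m}\|\Lambda^K\<x\>^{|\alpha|}\partial_x^\alpha u'(0)\|_{L^2}$ in the original coordinates. If $\rho>1$, and more generally for the non-trapping metrics of \cite{Wa}, the norm in \eqref{small} is equivalent to the same norm in the original coordinates (Remark \ref{short}). For other metrics with $\rho\le1$, including the case $\rho=1$ of \cite{BH}, the two norms need not be equivalent uniformly in the size of the support. We do not know whether the rotations of arbitrary coordinates could then be used in \eqref{small}.
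\end{remark}

The next two theorems concern the sharpness of Theorem \ref{main}.

\begin{theorem}\label{sharp}
Let $0\le u_1\in C_0^\infty(\R^d)$, $u_1\not\equiv0$, and $0<\delta\le1$. Let $T_\delta$ be the lifespan for $\Box_\g u=(\partial_tu)^2$ with data $(0,\delta u_1)$.

$i)$ If $d=3$, then $T_\delta\le e^{C/\delta}$ for every metric satisfying \eqref{H1}.

$ii)$ If $d=3$, then for every $\eta$ there is a metric satisfying \eqref{H1} and \eqref{H2} for which
\[
\delta\int_1^{T_\delta}\Lambda(s)^{1/5}\,\frac{ds}s\le C .
\]
In particular, if \eqref{D} fails, then $\delta\log T_\delta\to0$ as $\delta\to0$.

$iii)$ If $d=4$, there is a non-trapping metric, uniformly equivalent to the Euclidean one and satisfying the estimates \eqref{H1} with $\eta\equiv1$, for which $T_\delta\le C\delta^{-11}$.
\end{theorem}

Thus, for $d=3$, all non-trapping metrics with rate $\eta$ enjoy almost global existence if and only if \eqref{D} holds. For instance, if $\eta=(\log(e+r))^{-\sigma}$ with $0<\sigma<1$, the two theorems show that $\log T_\delta\approx|\log\delta|^{1/(1-\sigma)}$ for the metric in $ii)$. Part $i)$ was obtained by Liu and Wang \cite{LW} for exponentially decaying perturbations of radial metrics.

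\begin{theorem}\label{trap}
For each $d\ge3$, there are a metric which is Euclidean outside a ball $B$ and a system \eqref{NLW} of four equations with the following property. For every $k$, there are $n>0$, a sequence $\delta_j\to0$, and data in $C_0^\infty(B)$ of norm at most $\delta_j$ in $H^{k+1}\times H^k$, for which $T_*\le\delta_j^{-n}$.
\end{theorem}

This metric has stable trapping, whose nonlinear effects are studied numerically in \cite{BCPS}. We do not settle whether such an example exists for a single equation. Nor do we treat unstable trapping, which can be compatible with global existence \cite{MS}.

Theorem \ref{main} rests on a linear estimate. For $w=\Lambda(|x|)^K$, put
\[
\|U\|_{\CX_T}=\sup_{0\le t\le T}\|w^{-1}U(t)\|_{L^2}+\sup_{S\ge1}S^{-1/2}\|w^{-1}U\|_{L^2([0,T]\times\{S\le\<x\>\le2S\})}.
\]

\begin{theorem}\label{lin}
Assume \eqref{H1} and \eqref{H2}. For every $m\in\N$ there is $K>0$ such that, uniformly in $T$, all $u\in C_0^\infty([0,T]\times\R^d)$ satisfy
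\[
\big\||u'|_m\big\|_{\CX_T}\lesssim\big\|w|u'(0)|_m\big\|_{L^2}+\int_0^T\big\|w|\Box_\g u(t)|_m\big\|_{L^2}\,dt .
\]
\end{theorem}

Section \ref{s2} constructs adapted coordinates. Section \ref{s3} contains the weighted estimate near infinity and a resolvent estimate. Theorem \ref{lin} is proved in Section \ref{s4}, Theorem \ref{main} in Section \ref{s5}, and Theorems \ref{sharp} and \ref{trap} in Section \ref{s6}. Appendix \ref{sA} excludes positive eigenvalues.

\section{The geometric setting}\label{s2}

The function $\tilde\eta(r)=\frac14r^{-1/4}\int_0^rs^{-3/4}\eta(s)\,ds$ satisfies $\eta\le\tilde\eta\le1$, $\tilde\eta\to0$ and $r\tilde\eta'=(\eta-\tilde\eta)/4$. By the last identity, replacing $\eta$ with $\tilde\eta$ changes $\Lambda$ by a bounded factor. Except when constructing examples, we therefore assume that $\eta$ is locally Lipschitz on $(0,\infty)$ and
\begin{equation}\label{slow}
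-\eta/4\le r\eta'\le0 .
\end{equation}

\subsection{Adapted coordinates}

\begin{proposition}\label{eik}
Assume \eqref{H1}. There is a diffeomorphism $\kappa$ of $\R^d$ such that
\[
\partial^\alpha(\kappa(x)-x)=\CO\big(\eta(|x|)\<x\>^{1-|\alpha|}\big)\quad\text{for all }\alpha,
\]
and such that \eqref{H1} and \eqref{adapted} hold in the coordinates $\kappa(x)$.
\end{proposition}

\begin{proof}
Write $x=e^s\omega$ with $\omega\in\Sp^{d-1}$. We look for a solution of $|\nabla\phi|_\g=1$ of the form $\phi=e^s(1+f(s,\omega))$. The Euclidean gradient of $\phi$ is $(1+f+\partial_sf)\omega+\nabla_\omega f$. For $s$ large and $|\nabla_\omega f|\le1/2$, solving for its radial component gives
\begin{equation}\label{HJ}
\partial_sf+f=G(s,\omega,\nabla_\omega f),\qquad G(s,\omega,q)=\sqrt{1-|q|^2}-1+G_1(s,\omega,q),
\end{equation}
where $G_1$ and all its derivatives are $\CO(\eta(e^s))$. We impose $f(s_0)=0$ with $s_0$ large. By the method of characteristics, the smooth solution can be continued as long as $\|f(s)\|_{C^2(\Sp^{d-1})}\le1/4$.

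Let $\|f\|_{H^k}^2=\sum_{|\alpha|\le k}\|\Omega^\alpha f\|^2_{L^2(\Sp^{d-1})}$ with $k\ge1$. Apply $\Omega^\alpha$ to \eqref{HJ}, multiply by $\Omega^\alpha f$, and integrate by parts in the top order term $\partial_qG\cdot\nabla_\omega\Omega^\alpha f$. Since $\partial_qG=\CO(\eta+|q|)$, the Gagliardo--Nirenberg inequalities give
\begin{equation}\label{HJk}
\frac d{ds}\|f\|_{H^k}+\|f\|_{H^k}\le C_k\|G(s,\cdot,0)\|_{H^k}+C_k\big(\eta(e^s)+\|f\|_{C^2}\big)\|f\|_{H^k}.
\end{equation}
The first term on the right is $\CO(\eta(e^s))$. By \eqref{slow},
\[
\int_{s_0}^se^{-(s-s')/2}\eta(e^{s'})\,ds'\le4\eta(e^s).
\]
Fix $k$ with $H^k\subset C^2$. As long as $C_k(\eta+\|f\|_{C^2})\le1/2$, we obtain $\|f(s)\|_{H^k}\le C\eta(e^s)$, with $C$ independent of $s_0$. For $s_0$ large, a continuity argument shows that $f$ exists and obeys this bound for all $s\ge s_0$.

Now $\eta+\|f\|_{C^2}\to0$, so \eqref{HJk} gives $\|f(s)\|_{H^k}=\CO(\eta(e^s))$ for every $k$. By \eqref{HJ}, the same holds for all $s$-derivatives of $f$. Put $\kappa(x)=(1+\zeta(s-s_0)f)\,x$, where $\zeta$ is smooth, $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Then $|D\kappa-I|\le C\eta(e^{s_0})\le1/2$, so $\kappa$ is a diffeomorphism. It satisfies the stated bounds, and so does its inverse. Hence it preserves \eqref{H1}. Finally, $|\kappa|=\phi$ for large $x$.
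\end{proof}

\begin{remark}\label{short}\rm
Suppose that $\eta=\<r\>^{-\rho}$ with $\rho>0$, and that $\sum g^{ij}\omega_i\omega_j-1$ is a symbol of order $-\rho'<-1$. In \eqref{HJk}, the first term on the right is then $\CO(e^{-\rho's})$, and $\eta+\|f\|_{C^2}$ is integrable in $s$. Gronwall's lemma gives $\|f\|_{H^k}=\CO(e^{-s})$. Hence $\kappa(x)-x$ is a symbol of order $0$, and $|\cdot|_m$ is equivalent in the two systems of coordinates. This applies if $\rho>1$. It also applies to the metrics of \cite{Wa}, after the radial change of variables which makes $r$ an arc length for their radial part.
\end{remark}

\subsection{The Laplacian near infinity}

Let $R_1\ge1$ be such that $|\nabla r|_\g=1$ and $\nabla^2r^2\ge\g$ for $r\ge R_1$. In this region, let $\CD^k(\mu)$ be the set of operators $\sum_{|\alpha|\le k}c_\alpha\Omega^\alpha$ with $\partial^\beta c_\alpha=\CO(\mu(r)r^{-|\beta|})$ for all $\beta$. Recall that
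\begin{equation}\label{polar}
\partial_i=\omega_i\partial_r+r^{-1}\sum_j\omega_j\Omega_{ji}.
\end{equation}
Let $N=\nabla r$. Since $Nr=1$, the field $N-\partial_r$ is tangent to the spheres $\Sigma_r=\{|x|=r\}$. Thus
\begin{equation}\label{N}
N-\partial_r\in\CD^1(\eta/r),\qquad\Delta_\g r-\frac{d-1}r\in\CD^0(\eta/r).
\end{equation}
Let $d\sigma$ and $\Delta_{\Sigma_r}$ be the measure and the Laplacian induced by $\g$ on $\Sigma_r$. The volume element of $\g$ is $dr\,d\sigma$. As in \cite{CV}, we view $P$ as an ordinary differential operator in $r$. Set
\[
D=N+\tfrac12\Delta_\g r,\qquad H=-r^2\Delta_{\Sigma_r}+\tfrac14(d-1)(d-3)\ge0 .
\]
From $\Delta_\g=N^2+(\Delta_\g r)N+\Delta_{\Sigma_r}$, we get
\begin{equation}\label{P0}
P=-D^2-\Delta_{\Sigma_r}+\tfrac12N(\Delta_\g r)+\tfrac14(\Delta_\g r)^2 .
\end{equation}
By \eqref{N}, this reads
\begin{equation}\label{P}
P=-D^2+r^{-2}H+V,\qquad V\in\CD^0(\eta/r^2).
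\end{equation}
For real functions, define
\[
\<f_1,f_2\>_k=\int_{\Sigma_r}\big((1+H)^kf_1\big)f_2\,d\sigma,\qquad\|f\|_k^2=\<f,f\>_k .
\]
The rescaled metrics $r^{-2}\g|_{\Sigma_r}$ are uniformly elliptic and bounded in $C^\infty(\Sp^{d-1})$. Hence $\|f\|_k\approx\sum_{|\alpha|\le k}\|\Omega^\alpha f\|_0$, uniformly in $r$. With \eqref{polar} and \eqref{N}, this gives
\begin{equation}\label{equiv}
\|u'\|_k^2\approx\|\partial_tu\|_k^2+\|Du\|_k^2+r^{-2}\|u\|_{k+1}^2,\qquad\|u\|_{k+1}^2=\<Hu,u\>_k+\|u\|_k^2 .
\end{equation}

\begin{lemma}\label{der}
For each $k\in\N$, uniformly in $r\ge R_1$,
\begin{align*}
\partial_r\|f\|_k^2&=2\<Df,f\>_k+\CO(\eta/r)\|f\|_k^2,\\
\partial_r\<Hf,f\>_k&=2\<Hf,Df\>_k+\CO(\eta/r)\|f\|_{k+1}^2 .
\end{align*}
\end{lemma}

\begin{proof}
The first variation of area gives $\partial_r\<f_1,f_2\>_0=\<Df_1,f_2\>_0+\<f_1,Df_2\>_0$. So, if $A$ is a tangential operator which is symmetric on each sphere,
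\begin{equation}\label{var}
\partial_r\<Af,f\>_0=2\<Af,Df\>_0+\<[D,A]f,f\>_0 .
\end{equation}
The operator $H$ differs from its Euclidean counterpart by an element of $\CD^2(\eta)$, and that counterpart commutes with $\partial_r+\frac{d-1}{2r}$. By \eqref{N}, it follows that $[D,H]\in\CD^2(\eta/r)$. Therefore $[D,(1+H)^k]\in\CD^{2k}(\eta/r)$. After $k$ integrations by parts on the sphere, the quadratic form of this commutator is $\CO(\eta/r)\|f\|_k^2$. Take $A=(1+H)^k$ in \eqref{var} for the first identity, and $A=(1+H)^{k+1}-(1+H)^k$ for the second.
\end{proof}

\section{The wave equation near infinity and the resolvent}\label{s3}

\subsection{The weighted estimate}

Let $L_\pm=\partial_t\pm D$.

\begin{proposition}\label{ext}
For each $k\in\N$ there is $K_0$ with the following property. Let $R\ge R_1$, let $\theta$ be a locally Lipschitz function on $[R,\infty)$ with
\[
K_0\eta\le\theta\le1,\qquad r\theta'\le\theta/2,
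\]
and put $\Theta(r)=\int_R^r\theta(s)\,ds/s$. Let $u$ be smooth on $[t_0,t_1]\times\{r\ge R\}$, rapidly decreasing in $x$, and zero for $r=R$. Then
\begin{multline*}
\sup_t\int e^{-\Theta}\|u'\|_k^2\,dr+\iint\frac\theta r\Big(e^{-\Theta}\|u'\|_k^2+e^\Theta\|L_+u\|_k^2+e^\Theta r^{-2}\|u\|_k^2\Big)dr\,dt\\
\lesssim\int e^\Theta\|u'(t_0)\|_k^2\,dr+\iint\frac r\theta\,e^\Theta\|\Box_\g u\|_k^2\,dr\,dt .
\end{multline*}
The implicit constant depends only on $k$ and $\g$.
\end{proposition}

\begin{proof}
Let $F=\Box_\g u$ and $p=\<Hu,u\>_k\ge0$. By \eqref{P}, $L_\mp L_\pm u+r^{-2}Hu=F-Vu$. Taking the product with $2L_\pm u$ and using Lemma \ref{der}, we find
\begin{multline}\label{id}
(\partial_t\mp\partial_r)\|L_\pm u\|_k^2+r^{-2}(\partial_t\pm\partial_r)p\\
=2\<F,L_\pm u\>_k+\CO(\eta/r)\big(\|L_\pm u\|_k^2+r^{-2}\|u\|_{k+1}^2\big).
\end{multline}
Multiply these two identities by $a_+=4e^\Theta$ and $a_-=e^{-\Theta}$ respectively, add them, and integrate. At $r=R$ we have $p=0$ and $L_\pm u=\pm Du$. The boundary term there is thus $(a_+-a_-)\|Du\|_k^2\ge0$. Moreover, $\pm a_\pm'=\theta a_\pm/r$ and
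\[
-\big((a_+-a_-)r^{-2}\big)'=r^{-3}\big(2(a_+-a_-)-\theta(a_++a_-)\big)\ge\tfrac14a_+r^{-3}.
\]
Define
\begin{gather*}
E(t)=\int\Big(\sum_\pm a_\pm\|L_\pm u\|_k^2+(a_++a_-)r^{-2}p\Big)dr,\qquad\mathcal F=\iint\frac r\theta\,a_+\|F\|_k^2,\\
\CB_1=\iint\Big(\frac\theta r\sum_\pm a_\pm\|L_\pm u\|_k^2+a_+r^{-3}p\Big),\qquad\CB_2=\iint\theta a_+r^{-3}\|u\|_k^2 .
\end{gather*}
Since $\eta\le\theta/K_0\le1/K_0$, we obtain
\begin{equation}\label{en}
E(t_1)+\tfrac14\CB_1\le E(t_0)+4(\CB_1\mathcal F)^{1/2}+CK_0^{-1}(\CB_1+\CB_2).
\end{equation}

To bound $\CB_2$, multiply the identity
\[
(\partial_t+\partial_r)\|u\|_k^2=2\<L_+u,u\>_k+\CO(\eta/r)\|u\|_k^2
\]
by $\theta a_+r^{-2}$ and integrate. We have
\[
-(\theta a_+r^{-2})'=\theta a_+r^{-3}\Big(2-\theta-\frac{r\theta'}\theta\Big)\ge\tfrac12\theta a_+r^{-3},
\]
and the term at $t=t_1$ has the good sign. For $K_0$ large, the Cauchy--Schwarz inequality gives
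\[
\CB_2\le4\int a_+r^{-2}\|u(t_0)\|_k^2\,dr+32\,\CB_1 .
\]
Thus, for $K_0$ large, the last term of \eqref{en} can be absorbed. It follows that $E(t_1)+\CB_1+\CB_2$ is bounded by the right hand side of the proposition. The same holds with $t_1$ replaced by any earlier time.

Finally, multiply the first identity of Lemma \ref{der} by $a_-/r$. As $-(a_-/r)'\ge a_-r^{-2}$, we get
\[
\int a_-r^{-2}\|u(t)\|_k^2\,dr\lesssim\int a_-\|Du(t)\|_k^2\,dr\lesssim E(t).
\]
We conclude by \eqref{equiv} and $a_-\le a_+$.
\end{proof}

\subsection{The resolvent estimate}

For $\eta=\<r\>^{-\rho}$, the local estimates we need are contained in \cite{BH,SW}. In general we argue by compactness, following Burq \cite{Bu} at high frequency. Given $R$, we denote by $\chi(r)$ a smooth function with $\chi=0$ for $r\le R+1$ and $\chi=1$ for $r\ge R+2$.

\begin{proposition}\label{res}
Assume \eqref{H1} and \eqref{H2}, and let $B$ be a ball. For $\im z>0$ and $f\in L^2$ supported in $B$, the function $u=(P-z^2)^{-1}f$ satisfies
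\[
\<z\>\|u\|_{L^2(B)}+\|\nabla u\|_{L^2(B)}\le C_B\|f\|_{L^2}.
\]
\end{proposition}

\begin{proof}
We may take $f\in C_0^\infty$, so that $u$ is rapidly decreasing. Fix $R\ge R_1$ with $K_0\eta(R)\le1$, where $K_0$ corresponds to $k=0$. We may assume that $B\supset\{r\le R+2\}$. Let $B'$ be a larger concentric ball and put $M=\<z\>\|u\|_{L^2(B')}+\|f\|_{L^2}$. Caccioppoli's inequality gives $\|\nabla u\|_{L^2(B)}\lesssim M$.

Apply Proposition \ref{ext} with $k=0$ and $\theta=1$ to the real and imaginary parts of $e^{-izt}\chi u$ on $[t_0,0]$, and let $t_0\to-\infty$. The initial term disappears, and all time integrals produce the same factor $(2\im z)^{-1}$. Hence
\begin{equation}\label{rad}
\int_{r\ge R+2}\Big(|(D-iz)u|^2+r^{-2}\big(\<z\>^2|u|^2+|\nabla u|^2\big)\Big)dx\lesssim M^2 .
\end{equation}

If the proposition fails, there are sequences $z_n$, $f_n$, $u_n$ with $\<z_n\>\|u_n\|_{L^2(B')}=1$ and $f_n\to0$. The spectral theorem gives $\|(P-z^2)^{-1}\|\le(|z|\im z)^{-1}$, so $\im z_n\to0$. After passing to a subsequence and conjugating if necessary, $\re z_n\to\lambda\in[0,\infty]$.

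$\bullet$ \emph{Low and intermediate frequencies: $\lambda<\infty$.} By \eqref{rad} and elliptic regularity, a subsequence of $u_n$ converges in $H^1_{\rm loc}$ to some $u\ne0$. This limit satisfies $Pu=\lambda^2u$, and both $r^{-1}u$ and $(D-i\lambda)u$ are square integrable on $\{r\ge R+2\}$.

If $\lambda=0$, Caccioppoli's inequality gives
\[
\int_{r\le S}|\nabla u|^2\lesssim S^{-2}\int_{S\le r\le2S}|u|^2\longrightarrow0\quad\text{as }S\to\infty .
\]
So $u$ is constant, hence zero. If $\lambda>0$, Green's formula gives $\im\int_{\Sigma_r}\bar u\,Du\,d\sigma=0$. Therefore
\[
\int_{\Sigma_r}|(D-i\lambda)u|^2d\sigma=\int_{\Sigma_r}\big(|Du|^2+\lambda^2|u|^2\big)d\sigma .
\]
Thus $u\in L^2$, and $u=0$ by Lemma \ref{kato}. Both cases are contradictory.

$\bullet$ \emph{High frequencies: $\lambda=\infty$.} Put $h=1/\re z_n$ and $v_n=u_n/h$. Then $v_n$ and $h\nabla v_n$ are bounded in $L^2_{\rm loc}$, $\|v_n\|_{L^2(B')}\to1$, and $(h^2P-1)v_n=o(h)$ in $L^2_{\rm loc}$. A subsequence has a semiclassical defect measure $\mu$. It is carried by the unit cosphere bundle and is invariant under the geodesic flow $\Phi_s$ \cite[Chapter 5]{Zw}. It is non-zero, because the bound on $h\nabla v_n$ prevents loss of mass at $\xi=\infty$.

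Since $(D-iz_n)u_n=(hD-ihz_n)v_n$, estimate \eqref{rad} implies
\[
\int_{r>R+2}(1-\xi(N))^2\,d\mu<\infty .
\]
So the incoming set $\Gamma=\{r>R+2,\ \xi(N)<0\}$ has finite measure. Let $A$ be a compact subset of the cosphere bundle. By \eqref{H2}, the backward trajectory of each point of $A$ enters $\Gamma$ at a radius larger than $R+2+\max_Ar$. This is an open condition. By the convexity of $r^2$, the trajectory then stays in $\Gamma$ and keeps moving outwards. Hence there is $s_0$ with $\Phi_{-s}A\subset\Gamma\setminus A$ for all $s\ge s_0$. The sets $\Phi_{-js_0}A$, $j\ge1$, are disjoint subsets of $\Gamma$, each of measure $\mu(A)$. So $\mu(A)=0$ for every $A$, a contradiction.
\end{proof}

\section{Proof of the linear estimate}\label{s4}

By Duhamel's formula and Minkowski's inequality, it suffices to prove Theorem \ref{lin} for $T=\infty$ and a solution of $\Box_\g u=0$ with data in $C_0^\infty$. We write $\CX=\CX_\infty$.

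Take $K_0$ as in Proposition \ref{ext} for all $k\le m$. Put $K=K_0/2$ and fix $R\ge R_1$ with $K_0\eta(R)\le1/2$. For $S\ge1$, the function
\[
\theta=K_0\eta+\tfrac12\min(r/S,S/r)^{1/2}
\]
satisfies the assumptions of Proposition \ref{ext}. Uniformly in $S$, we have $e^\Theta\approx w^2$, $\theta\gtrsim1$ where $r\approx S$, and $\theta\gtrsim1$ on $[R,R+2]$. Let $v$ be defined for $r\ge R$, vanish for $r=R$, and have $\Box_\g v$ supported in $\{r\le R+2\}$. Extending functions by zero to $r<R$, we get for $k\le m$
\begin{equation}\label{extX}
\sum_{|\alpha|\le k}\|\Omega^\alpha v'\|_\CX\lesssim\sum_{|\alpha|\le k}\Big(\|w\Omega^\alpha v'(0)\|_{L^2}+\|\Omega^\alpha\Box_\g v\|_{L^2(\R_+\times\R^d)}\Big).
\end{equation}

\begin{lemma}\label{loc}
For every ball $B$, we have $\|u'\|_{L^2(\R_+\times B)}\lesssim\|wu'(0)\|_{L^2}$.
\end{lemma}

\begin{proof}
We may assume that $B\supset\{r\le R+3\}$. Let $v$ solve the wave equation in $\{r>R\}$ with Dirichlet condition and data $\chi(u_0,u_1)$. It is smooth, since the data vanish near the boundary. By \eqref{extX}, $\|v'\|_{L^2(\R_+\times B)}\lesssim\|wu'(0)\|_{L^2}$.

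The function $u-\chi v$ has data $(1-\chi^2)(u_0,u_1)$ and source $[\Delta_\g,\chi]v$, both supported in $\{r\le R+2\}$. For $0\le t\le1$ it is thus supported in $\{r\le R+3\}$, and the energy inequality bounds it there. Let $\zeta(t)$ be smooth, with $\zeta=0$ near $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Then $\tilde u=\zeta(u-\chi v)$ solves $\Box_\g\tilde u=f$, where $f$ is supported in $\R_+\times B$ and $\|f\|_{L^2}\lesssim\|wu'(0)\|_{L^2}$.

For $\im z>0$, we have $\int e^{izt}\tilde u\,dt=(P-z^2)^{-1}\int e^{izt}f\,dt$. Proposition \ref{res} and Plancherel's theorem give
\[
\|e^{-\varepsilon t}\tilde u'\|_{L^2(\R_+\times B)}\lesssim\|f\|_{L^2}
\]
uniformly in $\varepsilon>0$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Let $M=\|w|u'(0)|_m\|_{L^2}$. By the equation, $\partial_tu'$ is a combination of $u'$ and $\partial_xu'$ whose coefficients are symbols of order $0$. Hence
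\begin{equation}\label{data}
\|w\Omega^\alpha\partial_t^ju'(0)\|_{L^2}\lesssim M\quad\text{for }j+|\alpha|\le m .
\end{equation}

$\bullet$ \emph{The compact region.} Let $B=\{r\le R+3\}$ and $B'=\{r\le R+4\}$. Since $P\partial_t^ju=-\partial_t^{j+2}u$, interior elliptic regularity gives, at each time,
\[
\sum_{j+l\le m+1}\|\partial_t^ju\|_{H^l(B)}\lesssim\sum_{j\le m}\|\partial_t^ju'\|_{L^2(B')}.
\]
The right hand side is $\CO(M)$ in $L^2(\R_+)$, by Lemma \ref{loc} applied to $\partial_t^ju$. It is also $\CO(M)$ in $L^\infty(\R_+)$, by conservation of energy and Hardy's inequality. This proves the theorem in $B$.

$\bullet$ \emph{Angular and time derivatives.} For $j+k\le m$, apply \eqref{extX} to $v=\chi\partial_t^ju$. The source $-[\Delta_\g,\chi]\partial_t^ju$ is controlled by the previous step, and the data by \eqref{data}. Thus
\begin{equation}\label{ang}
\|\mathbf 1_{r\ge R+2}\,\Omega^\alpha\partial_t^ju'\|_\CX\lesssim M\quad\text{for }j+|\alpha|\le m .
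\end{equation}

$\bullet$ \emph{Radial derivatives.} For $r\ge R$, formula \eqref{polar} gives $\partial_i\partial_ju=\omega_i\omega_j\partial_r^2u$ modulo terms in $\CD^1(1/r)\partial_xu$. As $\sum g^{ij}\omega_i\omega_j=1$, the equation gives $\partial_r^2u=\partial_t^2u$ modulo such terms. Therefore
\[
\partial_ru'=A_0\partial_tu'+A_1u',
\]
where $A_0$ and $A_1$ are matrices with entries in $\CD^0(1)$ and $\CD^1(1)$ respectively. The same identity holds for $\partial_t^ju$. Using \eqref{polar} and induction, we get the pointwise bound
\[
|u'|_m\lesssim\sum_{j+|\alpha|\le m}|\Omega^\alpha\partial_t^ju'|\quad\text{for }r\ge R .
\]
Together with \eqref{ang}, this completes the proof.
\end{proof}

\section{Proof of the nonlinear result}\label{s5}

We adapt the scheme of \cite{KSS}. By the standard local theory, \eqref{NLW} has a unique smooth solution on $[0,T_*)$. Its support is bounded for bounded times, and $u'$ is unbounded if $T_*<\infty$.

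\begin{lemma}\label{prod}
If $m>d/2$, then
\[
\big\|w|Q(x,u')|_m\big\|_{L^2}\lesssim\int w\<x\>^{-\frac{d-1}2}|u'|_m^2\,dx .
\]
\end{lemma}

\begin{proof}
Let $C_n=\{n\le|x|\le n+1\}$. By \eqref{polar}, uniformly in $n\ge1$,
\[
\||v|_m\|_{L^2(C_n)}\approx n^{\frac{d-1}2}\|v\|_{H^m([n,n+1]\times\Sp^{d-1})}.
\]
The Sobolev space on the right is an algebra, with a constant independent of $n$, and so is $H^m(C_0)$. Hence, for all $n\ge0$,
\[
\||Q(x,u')|_m\|_{L^2(C_n)}\lesssim\<n\>^{-\frac{d-1}2}\||u'|_m\|_{L^2(C_n)}^2 .
\]
Multiply by $\Lambda(n)^K$ and sum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $T<T_*$, put
\[
X(T)=\||u'|_m\|_{\CX_T},\qquad J(T)=\int_0^{1+T}\Lambda(s)^{3K}(1+s)^{-\frac{d-1}2}\,ds .
\]
The function $X$ is continuous. The two parts of the norm $\CX_T$ give
\[
\int_0^T\!\!\int_{S\le\<x\>\le2S}|u'|_m^2\,dx\,dt\lesssim\Lambda(S)^{2K}\min(S,T)\,X(T)^2 .
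\]
By Lemma \ref{prod},
\[
\int_0^T\big\|w|Q(x,u')|_m\big\|_{L^2}dt\lesssim X(T)^2\sum_{S=2^j\ge1}\Lambda(S)^{3K}S^{-\frac{d-1}2}\min(S,T)\lesssim J(T)X(T)^2 .
\]
In the last step, the terms with $S\le1+T$ are compared with the integral. The remaining ones decay geometrically, because $\Lambda(2S)/\Lambda(S)\to1$.

Theorem \ref{lin} now yields
\[
X(T)\le C_0\delta+C_1J(T)X(T)^2,\qquad X(0)\le C_0\delta .
\]
Suppose that $T_*<\infty$ and $4C_0C_1\delta J(T_*)<1$. By continuity, $X\le2C_0\delta$ on $[0,T_*)$. Since $m>d/2$ and the support of $u$ stays bounded, $u'$ is then bounded on $[0,T_*)\times\R^d$. This is a contradiction, and \eqref{life} follows.

If $d\ge4$, then $J(\infty)<\infty$. If $d=3$, then $J(T)=\CO(\<T\>^\varepsilon)$ for all $\varepsilon>0$, and $J(T)\lesssim\log(2+T)$ under \eqref{D}. This gives $i)$, $ii)$ and $iii)$.
\end{proof}

\section{Optimality}\label{s6}

\subsection{The rate of decay}

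We use the test function method of Zhou \cite{Zh}, with a positive solution of $\Delta_\g\varphi=\varphi$ as in \cite{LW}. Such a solution will be built from a solution of the transport equation $DA=0$.

\begin{lemma}\label{test}
Let $\g$ be uniformly equivalent to the Euclidean metric, with $|\nabla r|_\g=1$ for $r\ge R$. Suppose that a smooth function $A>0$ on $\{r\ge R\}$ satisfies
\[
DA=0,\qquad|\Delta_\g A|\lesssim r^{-1-2\nu}A,\qquad\int_{\Sigma_r}A\,d\sigma\lesssim I(r),
\]
where $\nu>0$ and $I$ is positive and non-decreasing. Then, for some $R'\ge R$ and some $C$, the lifespan in Theorem \ref{sharp} satisfies
\[
\delta\int_0^{T_\delta}\frac{dt}{I(t+R')}\le C .
\]
\end{lemma}

\begin{proof}
For a function $k(r)$, the equation $DA=0$ gives
\[
(1-\Delta_\g)(ke^rA)=-e^r\big((2k'+k'')A+k\Delta_\g A\big).
\]
For $k=1\pm r^{-\nu}$ and $r$ large, this has the sign $\pm$. So, for $C$ large, the functions
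\[
\varphi_\pm=\chi(1\pm r^{-\nu})e^rA\pm C
\]
satisfy $\pm(1-\Delta_\g)\varphi_\pm\ge0$ on $\R^d$. Solve $\Delta_\g\varphi=\varphi$ on large balls with boundary values $\varphi_+$, and pass to the limit along a subsequence. By the maximum principle, we obtain an entire solution with $\max(\varphi_-,0)\le\varphi\le\varphi_+$. Since $DA=0$, the integral $\int_{\Sigma_r}A^2d\sigma$ is constant. Thus $e^rA$ is unbounded and $\varphi\not\equiv0$. Hence $\varphi>0$.

Let $\Psi=e^{-t}\varphi$. Integrating with respect to the volume of $\g$, put
\[
Z_\pm(t)=\int(\partial_tu\pm u)\Psi,\qquad Z_0(t)=\int(\partial_tu)^2\Psi .
\]
The equation gives $Z_+'=Z_0$ and $Z_-'+2Z_-=Z_0$, with $Z_\pm(0)=c\delta$ for some $c>0$. So $Z_\pm>0$ and $\int\partial_tu\,\Psi\ge Z_+/2$. The solution is supported in $\{r\le t+R'\}$ for some $R'$, and $\varphi\le\varphi_+$ gives $\int_{r\le t+R'}\Psi\lesssim I(t+R')$. By the Cauchy--Schwarz inequality,
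\[
Z_+'\gtrsim Z_+^2/I(t+R').
\]
Dividing by $Z_+^2$ and integrating proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
$i)$ In adapted coordinates, solve $DA=0$ along the integral curves of $N$, with $A=1$ on $\Sigma_{R_1}$. Then $N\log A=-\frac12\Delta_\g r$. By \eqref{N}, the function
\[
\beta=1+\sum_{1\le|\alpha|\le2}|\Omega^\alpha\log A|^2
\]
satisfies $|N\beta|\lesssim\beta\eta/r$. So $\beta=\CO(r^\varepsilon)$ for all $\varepsilon>0$. By \eqref{P},
\[
\Delta_\g A=-r^{-2}HA-VA=\CO(r^{-3/2})A .
\]
As $\int_{\Sigma_r}A^2d\sigma$ is constant and $d=3$, the Cauchy--Schwarz inequality allows $I(r)=r$ in Lemma \ref{test}. This proves $i)$.

For $ii)$ and $iii)$, we construct metrics whose outgoing rays drift towards a pole. Let $\tau(r)$ be smooth and zero on $[0,1]$, with $r\tau'$ a symbol of order $0$ and $0\le r\tau'\le2/5$. Let $W$ be the gradient of $\omega_d$ on $\Sp^{d-1}$, and set
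\[
\g=dr^2+r^2\big|d\omega-\tau'(r)W(\omega)\,dr\big|^2 .
\]
This metric is uniformly equivalent to the Euclidean one. It satisfies the estimates \eqref{H1} if $r\tau'$ does. We have $|\nabla r|_\g=1$ and $N=\partial_r+\tau'W$, and the metric induced on $\Sigma_r$ is the round one. The Hessian of $\omega_d$ on $\Sp^{d-1}$ is $-\omega_d$ times the round metric. Therefore
\[
\nabla^2r=(r^{-1}-\tau'\omega_d)(\g-dr^2),\qquad\Delta_\g r=(d-1)(r^{-1}-\tau'\omega_d).
\]
In particular $\nabla^2r^2\ge\g$ everywhere, so $\g$ is non-trapping. Let
\[
b=\cosh\tau-\omega_d\sinh\tau=e^{-\tau}+(1-\omega_d)\sinh\tau,\qquad A=(rb)^{-\frac{d-1}2}.
\]
From $W\omega_d=1-\omega_d^2$ we get $Nb=-\tau'\omega_db$, that is, $DA=0$. Moreover,
\[
b\ge e^{-\tau},\qquad|\nabla_\omega b|^2\le2b\sinh\tau,\qquad|\Delta_\omega b|\lesssim\sinh\tau .
\]
Thus \eqref{P0} gives $|\Delta_\g A|\lesssim r^{-2}e^{2\tau}A\le r^{-6/5}A$ for $r\ge1$. If $\vartheta$ denotes the angle to the pole $\omega_d=1$, then $b\gtrsim e^\tau(e^{-2\tau}+\vartheta^2)$. Hence
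\[
\int_{\Sigma_r}A\,d\sigma\lesssim(re^{-\tau})^{\frac{d-1}2}\int_0^\pi\frac{\vartheta^{d-2}\,d\vartheta}{(e^{-2\tau}+\vartheta^2)^{\frac{d-1}2}}\lesssim(1+\tau)(re^{-\tau})^{\frac{d-1}2}.
\]

Let $0\le\zeta\le1$ be smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$.

$ii)$ Take $r\tau'=\frac14\zeta(r)\int\eta(rs)\psi(s)\,ds$, where $0\le\psi\in C_0^\infty((1,2))$ has integral $1$. Then \eqref{H1} holds with the given $\eta$, and $\tau=\frac14\log\Lambda+\CO(1)$. Lemma \ref{test} applies with $I(r)=r\Lambda(r)^{-1/5}$.

$iii)$ Take $r\tau'=\frac25\zeta(r)$. For $d=4$, we get $\int_{\Sigma_r}A\,d\sigma\lesssim r^{9/10}\log(er)$. Lemma \ref{test} applies with $I(r)=r^{10/11}$.
\end{proof}

\subsection{The non-trapping assumption}

\begin{proof}[Proof of Theorem \ref{trap}]
The neighbourhood $\{y_1^2+y_2^2>1/2\}$ of a great circle in the unit sphere $\Sp^d$ embeds in a ball $B\subset\R^d$. We choose $\g$ Euclidean outside $B$ and equal to the round metric on this neighbourhood. The spherical harmonic $\re(y_1+iy_2)^j$ has eigenvalue $\lambda^2=j(j+d-1)$. It is exponentially small, with its derivatives, away from the great circle. Cutting it off and normalizing, we get real functions $\psi\in C_0^\infty(B)$ such that, for all $l$, as $j\to\infty$,
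\[
\|\psi\|_{L^2}=1,\qquad\|\psi\|_{H^l}=\CO(\lambda^l),\qquad\|(P-\lambda^2)\psi\|_{H^l}=\CO(\lambda^{-\infty}).
\]
Here and below, norms and integrals refer to $\g$. Consider the system
\begin{align*}
\Box_\g u^1&=0,&\Box_\g u^2&=(\partial_tu^1)^2-|\nabla u^1|^2,\\
\Box_\g u^3&=\partial_tu^1\,\partial_tu^2,&\Box_\g u^4&=(\partial_tu^4)^2+|\nabla u^4|^2+(\partial_tu^3)^2 .
\end{align*}
We may assume that $k>d/2$. Let $\epsilon=\lambda^{-k-2}$, $u^1(0)=\epsilon\psi$ and $u^2(0)=\epsilon^2\psi^2/2$, and let all other data vanish. The data have norm $\CO(\lambda^{-1})$ in $H^{k+1}\times H^k$. It suffices to prove that $T_*\le t_0+2$ for $j$ large, where $t_0=\epsilon^{-3}$. Suppose the contrary.

On $[0,t_0+2]$, energy estimates show that $u^1-\epsilon\cos(\lambda t)\psi$ and its time derivative are $\CO(\lambda^{-\infty})$ in every $H^l$. By uniqueness, $u^2=(u^1)^2/2$. Hence, in $L^2$,
\[
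\Box_\g u^3=u^1(\partial_tu^1)^2=\tfrac14\epsilon^3\lambda^2(\cos\lambda t-\cos3\lambda t)\psi^3+\CO(\lambda^{-\infty}).
\]
In particular, $\|u^3\|_{L^2}$ is bounded by a power of $\lambda$. Let $\gamma=\int\psi^4\ge1/\operatorname{vol}(B)$. The function $y(t)=\int u^3\psi$ has zero data and satisfies
\[
y''+\lambda^2y=\tfrac14\gamma\epsilon^3\lambda^2(\cos\lambda t-\cos3\lambda t)+\CO(\lambda^{-\infty}).
\]
The first forcing term is resonant, and we find
\[
y'=\tfrac18\gamma\epsilon^3\lambda^2\big(t\cos\lambda t+\CO(1)\big)+\CO(\lambda^{-\infty}).
\]
Consequently,
\begin{equation}\label{big}
\int_{t_0}^{t_0+1}\!\!\int_B(\partial_tu^3)^2\ge\int_{t_0}^{t_0+1}(y')^2\,dt\gtrsim\lambda^4 .
\end{equation}

Let $\zeta\in C_0^\infty((t_0-1,t_0+2)\times\R^d)$ be a time translate of a fixed function, equal to $1$ on $[t_0,t_0+1]\times B$. Integration by parts gives
\[
\iint\zeta^2\,\Box_\g u^4\le\iint\zeta^2\big((\partial_tu^4)^2+|\nabla u^4|^2\big)+\iint\big((\partial_t\zeta)^2+|\nabla\zeta|^2\big).
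\]
By the fourth equation, $\iint\zeta^2(\partial_tu^3)^2$ is thus bounded independently of $j$. This contradicts \eqref{big}.
\end{proof}

\appendix

\section{Absence of positive eigenvalues}\label{sA}

The following is a version of Kato's monotonicity argument \cite{Ka}. We include it because $\eta$ has no prescribed rate.

\begin{lemma}\label{kato}
Assume \eqref{H1}. If $u\in L^2$ and $Pu=\lambda^2u$ with $\lambda>0$, then $u=0$.
\end{lemma}

\begin{proof}
We may take $u$ real, and we have $u\in H^1$. We omit the index $0$ from norms and products on $\Sigma_r$. Let $\mathcal P=r^{-2}H+V$, so that $D^2u=(\mathcal P-\lambda^2)u$. For large $r$, in the sense of forms,
\[
[D,r\mathcal P]=-r^{-2}H+r^{-1}[D,H]+N(rV)\le Cr^{-2}.
\]
Put $E=\|Du\|^2+\<(\lambda^2-\mathcal P)u,u\>$. By \eqref{var}, for large $r$,
\[
(rE)'=\|Du\|^2+\lambda^2\|u\|^2-\<[D,r\mathcal P]u,u\>\ge0 .
\]
Since $E$ is bounded above by an integrable function of $r$, it follows that $E\le0$ for large $r$.

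For $n\ge1$, let $v=e^{n\phi}u$, where $\phi'(r)=r^{-2/5}$, and let $W_n=n^2r^{-4/5}+\frac25nr^{-7/5}$. Then $(rW_n)'\ge0$ for $r\ge1$, and
\[
D^2v=2nr^{-2/5}Dv-(\lambda^2+W_n-\mathcal P)v .
\]
Define $E_n=\|Dv\|^2+\<(\lambda^2+W_n-r^{-3/4}-\mathcal P)v,v\>$. By \eqref{var},
\[
(rE_n)'\ge(1+4nr^{3/5})\|Dv\|^2-2r^{1/4}\<Dv,v\>+\big(\lambda^2-\tfrac14r^{-3/4}-Cr^{-2}\big)\|v\|^2 .
\]
We have $2r^{1/4}|\<Dv,v\>|\le r^{3/5}\|Dv\|^2+r^{-1/10}\|v\|^2$. So $(rE_n)'\ge0$ for $r\ge r_1$, with $r_1$ independent of $n$. On the other hand,
\[
e^{-2n\phi}E_n=E+nr^{-2/5}\partial_r\|u\|^2+\big(n^2r^{-4/5}+W_n-r^{-3/4}\big)\|u\|^2 .
\]

Suppose that $\|u\|\ne0$ at some $r_2\ge r_1$. Then $E_n(r_2)>0$ for some large $n$, which we fix, and so $E_n>0$ for all $r\ge r_2$. For large $r$, the first and third terms in the last formula are non-positive. Hence $\partial_r\|u\|^2>0$ for all large $r$, which is impossible since $u\in L^2$. Thus $u$ has compact support, and $u=0$ by unique continuation.
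\end{proof}

\end{document}
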